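# Quadrature domains and polynomial kernel functions in several complex variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the unit ball, the Bergman kernel and its antiholomorphic derivatives at the center span exactly the polynomials. In the plane only discs behave this way. It is proved that in $\mathbb C^n$, $n\ge2$, domains with this property are $C^\infty$ dense among the strongly pseudoconvex domains with polynomially convex closure. They are quadrature domains for every polynomial weight, and their Bergman projections preserve polynomials. It is also proved that quadrature domains are dense among all strongly pseudoconvex domains, and that finitely many kernel functions need not determine the Bergman kernel.

## 1. Introduction

Building on work of Aharonov and Shapiro [1] and Gustafsson [11], Bell [5] showed that quadrature domains are dense among smooth plane domains and that their kernel functions are algebraic. In [6] he asked how much of this survives in several variables, where there is no Schottky double. We shall see that density survives, and that one can ask more of the kernel functions than is possible in the plane.

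Unless otherwise stated, $n\ge2$, and a strongly pseudoconvex domain is bounded and has $C^\infty$ boundary. Let $K(z,w)$ be the Bergman kernel of $\Omega$, let $P$ be the Bergman projection, and put $K^{(\alpha)}=\partial_{\bar w}^\alpha K$. The *Bergman span at* $a\in\Omega$ is the linear span of the functions $K^{(\alpha)}(\cdot,a)$. It contains the constant $1$ exactly when $\Omega$ is a quadrature domain with the single node $a$, that is, when
$$\int_\Omega f\,dV=\sum_{|\alpha|\le m}c_\alpha\,\partial^\alpha f(a)$$
for all $f$ in the Bergman space. We shall call $\Omega$ a *perfect quadrature domain with node* $a$ if its Bergman span at $a$ is equal to $\mathbb C[z_1,\dots,z_n]$.

Complete circular domains are perfect (see Bell [4]). So are their weighted analogues, and the images of all these under polynomial automorphisms. Each of these examples carries a circle action. A smooth perfect quadrature domain in the plane must be a disc (see the end of §6). One might therefore expect the condition to be very rigid.

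**Theorem 1.1.** *Suppose that $\Omega\subset\mathbb C^n$, $n\geq 2$, is a strongly pseudoconvex domain with polynomially convex closure, and let $a\in\Omega$. There are perfect quadrature domains $\Omega'$ with node $a$ that are as close to $\Omega$ in $C^\infty$ as desired. They can be chosen so that, in addition, $K^{(\alpha)}(z,w)$ is a rational function of $z$ for every $\alpha$ and every $w\in\Omega'$ with coordinates in $\mathbb Q+i\mathbb Q$.*

In particular, every smooth bounded convex domain is a $C^\infty$ limit of perfect quadrature domains. One cannot ask that $K$ be algebraic in $z$ and $\bar w$ jointly. Indeed, Ebenfelt, Xiao and Xu [8] proved that a strongly pseudoconvex domain in $\mathbb C^2$ with algebraic kernel is biholomorphic to the ball.

Perfect quadrature domains share much of the algebraic structure of the ball.

**Theorem 1.2.** *Suppose that $\Omega$ is a bounded perfect quadrature domain with node $a$.*

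1. *For every polynomial $g(z,\bar z)$, the functional $f\mapsto\int_\Omega fg\,dV$ is a finite combination of derivatives of $f$ at $a$.*
2. *$P$ maps polynomials in $z,\bar z$ to holomorphic polynomials.*
3. *The Bergman space has an orthonormal basis of polynomials in which multiplication by each $z_j$ has finitely many nonzero entries in every row and every column.*
4. *A biholomorphism onto another such domain that takes node to node is a polynomial automorphism of $\mathbb C^n$.*

Property (2) is the complex form of the property that Khavinson and Shapiro [17] conjectured to characterize ellipsoids. Their planar conjecture was recently proved by Shao and Zhan [22]. Legg [19] introduced the version for the Bergman projection and proved that ellipsoids in $\mathbb C^n$ satisfy (2). Theorems 1.1 and 1.2 show that in several variables (2) characterizes nothing of the kind, since it holds on a dense set of domains.

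Polynomial convexity serves only to make the polynomials dense. For any strongly pseudoconvex $\Omega$, let $\rho$ be a strictly plurisubharmonic defining function, and let $U=\{\rho<c\}$ with $c>0$ small.

**Theorem 1.3.** *Suppose that $\Omega\subset\mathbb C^n$, $n\ge 2$, is strongly pseudoconvex, that $a\in\Omega$, and that $\mathcal P$ is a dense subspace of $\mathcal O(U)$ of countable dimension. There are domains as close to $\Omega$ in $C^\infty$ as desired whose Bergman span at $a$ is exactly $\mathcal P$. In particular, one-point quadrature domains whose Bergman span contains all polynomials are dense among the strongly pseudoconvex domains.*

The closest earlier results that I know are those of Haridas and Verma [15] and Legg [20]. The former prove density for certain product domains and for smooth complete Hartogs domains in $\mathbb C^2$. The latter maps smooth convex domains onto quadrature domains and studies domains whose Bergman span contains the polynomials. Those papers move a domain by biholomorphisms. We deform the CR structure of the boundary, and we do not claim that $\Omega'$ is biholomorphic to $\Omega$.

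In the plane, the Bergman kernel of a quadrature domain is generated by two functions of one variable [5]. Our last theorem limits what such "zipping" can mean in higher dimensions.

**Theorem 1.4.** *The domain $\Omega'$ in Theorem 1.1 can be chosen with the following property. Given finitely many of the functions $K^{(\alpha)}(\cdot,w)$, with $w=a$ or $w$ rational, every neighborhood of $\Omega'$ contains smooth families of distinct domains, with arbitrarily many parameters, along which none of these functions changes.*

The proofs rest on a count. A boundary is described by a function of $2n-1$ variables, while a kernel function depends on only $n$. When $n\ge2$ there is room to prescribe finitely many kernel functions at once. We linearize this problem in §3 and solve it in §4 under a nondegeneracy hypothesis. In §5 we achieve that hypothesis for one more function without disturbing those already prescribed. A back-and-forth argument in §6 completes the proofs.

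The overall scheme is modelled on Nash's use of free maps [21]. The elimination in §3 is the complete system method of Han [14], and the jet count in §2 follows Forstnerič [9].

## 2. Preliminaries

Write $M=b\Omega$, which is connected. Let $\nu$ be the outward unit normal, let $dS$ be the surface form, and put $\omega=dz_1\wedge\dots\wedge dz_n$. For small $r\in C^\infty(M,\mathbb R)$, let $\phi_r(x)=x+r(x)\nu(x)$, and let $\Omega_r$ be the domain bounded by $M_r=\phi_r(M)$. We write $A^\infty(\Omega)=\mathcal O(\Omega)\cap C^\infty(\overline\Omega)$.

Fix $U$ as in §1, and a ball $B\supset\overline U$. Call a strongly pseudoconvex domain *admissible* if it has a defining function $\rho$, strictly plurisubharmonic on $U$, such that $\{\rho\le t\}$ is compact in $U$ for small $t>0$. This is an open condition, and these compact sets are $\mathcal O(U)$-convex [16, §4.3]. All our domains will be admissible. If the closure of the original domain is polynomially convex, we take $c$ so small that $U$ is Runge. The polynomials are then dense in $\mathcal O(U)$.

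A *functional* on $\Omega$ will be a distribution $\lambda$ with compact support in $\Omega$, acting on holomorphic functions. Convolution with a radial bump shows that $\lambda(f)=\int\psi f\,dV$ for some $\psi\in C_c^\infty(\Omega)$. The *representer* of $\lambda$ is $u=P\bar\psi$, so that $\lambda(f)=\int_\Omega f\bar u\,dV$. A *multipole at* $a$ is a finite combination of the functionals $f\mapsto\partial^\alpha f(a)$. The representers of the multipoles at $a$ make up the Bergman span at $a$.

We shall use the following known facts.

**(A)** Smooth CR functions on $M$ extend to $A^\infty(\Omega)$. A CR distribution on $M$ that vanishes on an open set is zero [2].

**(B)** $P$ is continuous on $C^\infty(\overline\Omega)$. A smooth form $E$ of top degree on $M$ with $\int_MfE=0$ for all $f\in A^\infty(\Omega)$ is equal to $\omega\wedge d\beta$ for some smooth $(n-2)$-form $\beta$ on $M$ [7, Chapters 5 and 9].

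**(C)** If $r$ depends smoothly on finitely many parameters, then the representer $u_r$ of a fixed functional on $\Omega_r$ is smooth jointly in the parameters and in $z\in\overline{\Omega}_r$ (see [10], [12], [18]).

**(D)** Consider the maps $(f,x)\mapsto(\mathcal Lf+ix,\,jf)$, where $\mathcal L$ is an elliptic differential operator on a compact manifold and $i,j$ are fixed continuous linear maps from and to finite dimensional spaces. Invertibility is an open condition on the coefficients of $\mathcal L$, and the inverses form a smooth tame family [13, Theorem II.3.3.3].

**(E)** Let $\mathcal A(y,x)$ be a smooth tame map of tame Fréchet spaces with $\mathcal A(y_0,x_0)=0$. Suppose that near $(y_0,x_0)$ there are smooth tame families $V$ of linear maps and $Q$ of bilinear maps with
$$D_x\mathcal A\,(VE)=E+Q\{\mathcal A,E\}.$$
Then $\mathcal A(y,x)=0$ has a smooth tame solution $x(y)$ near $y_0$, with $x(y_0)=x_0$ [13, Theorem III.3.3.1].

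Below, $O(t^\infty)$ means $O(t^j)$ in every $C^k$ norm and for every $j$, as $t\to0^+$.

**Lemma 2.1.** (a) *Suppose that $u\in C_c^\infty(B)$ is holomorphic on $\Omega$ and that $\mathcal Q$ is dense in $\mathcal O(U)$. There are $p_t\in\mathcal Q$ and $u_t\in C_c^\infty(B)$ such that $u_t=p_t$ on $\{\rho\le t\}$ and $u_t-u=O(t^\infty)$.*

(b) *Suppose that $q\in A^\infty(\Omega)$ and $a\in\Omega$. There is $\psi\in C^\infty(\mathbb C^n)$, supported in $\overline\Omega$, with $\int\psi f\,dV=\int_\Omega\bar qf\,dV$ for $f\in A^\infty(\Omega)$. There are also smooth $\psi_t$, supported in $\{\rho\le-t\}$, that define multipoles at $a$ and satisfy $\psi_t-\psi=O(t^\infty)$.*

*Proof.* (a) The form $\bar\partial u$ is $O(t^\infty)$ on the pseudoconvex set $\{\rho<4t\}$. Hörmander's theorem and interior estimates give a solution of $\bar\partial v=\bar\partial u$ there that is $O(t^\infty)$ on $\{\rho\le3t\}$. Approximate $u-v$ on $\{\rho\le3t\}$ within $e^{-1/t}$ by some $p_t\in\mathcal Q$. Put $u_t=u+\chi_t(p_t-u)$, where $\chi_t$ is a cutoff between the levels $t$ and $2t$.

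(b) The first assertion is a form of Bell's lemma [3]. By Borel's theorem there is a smooth $v$ with $v=\nabla v=0$ on $M$ such that $\psi=\bar q-\Delta v$ is flat on $M$. Extend $\psi$ by zero and apply Green's formula.

Cut $\psi$ off to a function $\psi_t'$ supported in $\{\rho\le-3t\}$, with error $O(t^\infty)$. The set $W=\{\rho<-2t\}$ is connected, so the multipoles at $a$ are dense in the dual of its Bergman space. Hence there is $e\in L^2(W)$, of norm at most $e^{-1/t}$, such that $\psi_t'+e$ defines a multipole at $a$. Replace $e$ by its convolution with a radial bump whose radius is a small multiple of $t$. ∎

Thus $\mathcal O(U)$ is dense in $A^\infty(\Omega)$ and, by (B), in the Bergman space. It is enough to test quadrature identities on $\mathcal O(U)$.

We call $\Omega$ *$R$-generic* if every domain in some $C^\infty$ neighborhood of $\Omega$ has the following property: whenever $F_i,G_i\in A^\infty$ and $\sum_{i=1}^RF_i\overline{G_i}=0$ on the boundary, one has $\sum F_i(z)\overline{G_i(w)}\equiv0$. This is an open condition. Let $J^k$ be the space of $k$-jets of real functions of $2n-1$ variables.

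**Lemma 2.2.** *There is a closed semialgebraic set $\Sigma\subset J^k$, of dimension at most $4R\binom{n+k}{n}+1$, with the following property. If $M$ is a graph $\operatorname{Im}z_n=\varphi(z',\operatorname{Re}z_n)$ near $x$, and the $k$-jet of $\varphi$ there is not in $\Sigma$, then $\Omega$ is $R$-generic.*

*Proof.* Let $\Sigma$ be the closure of the set of jets of graphs that have a defining function $\operatorname{Re}\sum_{i=1}^R F_i\overline{G_i}$ with $F_i,G_i$ holomorphic polynomials of degree at most $k$. Such jets are rational functions of the coefficients, which gives the dimension bound. The hypothesis on the jet is open, so it suffices to prove the stated property for $\Omega$ itself.

Suppose that $\Phi=\sum F_i\overline{G_i}$ vanishes on $M$. We may assume that the $G_i$ are linearly independent. Let $V$ be a neighborhood of $x$ in $M$ on which the jet avoids $\Sigma$.

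We claim that $\Phi$ is flat on $V$. Otherwise some derivative $\partial^\alpha\bar\partial^\beta\Phi$ vanishes on $V$ and has nonzero differential at a point of $V$. This derivative is again a sum of $R$ terms $F\overline G$. The real part of a multiple of it is a defining function near that point, and so the jet there lies in $\Sigma$, a contradiction.

For $y\in V$, let $N_j(y)$ be the space of $c\in\mathbb C^R$ such that all derivatives of $\sum c_iG_i$ of order at most $j$ vanish at $y$. Choose $j$ and $y$ to minimize its dimension. Near $y$ the spaces $N_j=N_{j+1}$ form a smooth bundle. Differentiating the defining equations along $M$ shows that this bundle is constant. By (A) and linear independence, it is zero. Flatness of $\Phi$ says that $(\overline{F_i})\in N_j$ at each point. So the $F_i$ vanish near $y$ in $M$, and hence identically. ∎

## 3. A linear equation on the boundary

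By a *word* we mean a product, possibly empty, of tangent vector fields of type $(1,0)$ on $M$. A smooth map $h:M\to\mathbb C^N$ is *free at* $x$ if the vectors obtained by applying all words to $h$ at $x$ span $\mathbb C^N$. Freeness on all of $M$ is stable under $C^\infty$ small changes of $h$ and of $M$.

For $f=(f_1,\dots,f_N)$, define the real linear operator
$$D_hf=\Big(\omega\wedge df_1,\ \dots,\ \omega\wedge df_N,\ \operatorname{Re}\sum\bar h_if_i\Big).$$
The equation $\omega\wedge df_i=0$ says that $f_i$ is CR. With suitable signs in the pairings, the transpose of $D_h$ is
$$D_h^t(\beta,\delta)=\big(\omega\wedge d\beta_i+\delta\,\bar h_i\,dS\big)_{i\le N}.$$
Here the $\beta_i$ are $(n-2)$-forms and $\delta$ is a real function. Forms of top degree are paired with functions by $\operatorname{Re}\sum\int_M f_iE_i$.

**Lemma 3.1.** *Suppose that $h$ is free at $x$, words of length at most $m$ being enough. Near $x$, every derivative of $f$ of order $2m+1$ is the sum of a differential operator of order at most $2m$ applied to $f$ and a differential operator applied to $D_hf$. The coefficients depend smoothly on finite jets of $h$ and of the CR structure.*

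*Proof.* We compute modulo differential operators applied to $D_hf$, and we let $\mathcal D_m$ denote the complex linear operators of order at most $m$. Choose a local frame $L_1,\dots,L_{n-1}$ of type $(1,0)$ and a transversal field $T$ such that $[\bar L_j,L_k]=\delta_{jk}T$ modulo the $L$'s and $\bar L$'s. We have
$$\bar L_jf\equiv0,\qquad L_j\bar f\equiv0,\qquad \sum\bar h_if_i\equiv-\sum h_i\bar f_i .$$

Apply to the last relation all products of at most $m$ of the $\bar L_j$. On the left they fall only on the $\bar h_i$. By freeness we can solve for $f$, and we obtain $f\in\mathcal D_m\bar f$.

Since $[L_j,\mathcal D_m]\subset\mathcal D_m$ and $L_j\bar f\equiv0$, it follows that $L^\alpha f\in\mathcal D_m\bar f$ for *every* $\alpha$. By conjugation, $\bar L^\gamma\bar f\in\mathcal D_mf$ for every $\gamma$. Hence
$$\bar L^\beta L^\alpha f\in\bar L^\beta\mathcal D_m\bar f\subset\sum_\gamma\mathcal D_m\bar L^\gamma\bar f\subset\mathcal D_{2m}f.\tag{3.1}$$

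Every derivative of $f$ is congruent to a combination of the expressions $T^jL^\alpha f$. Give $L_k,\bar L_k$ weight one and $T$ weight two. Commuting $\bar L_1$ to the right yields
$$\bar L_1^jL_1^jL^\alpha f\equiv\frac{(j+\alpha_1)!}{\alpha_1!}\,T^jL^\alpha f+\text{terms of lower weight}.$$
By (3.1) and induction on the weight, every derivative of $f$ lies in $\mathcal D_{2m}f$.

We have used finitely many differentiations and algebraic operations, and we have inverted one matrix that is invertible at $x$. This gives the asserted dependence of the coefficients. ∎

The lemma has two consequences.

**(F)** If $h$ is free at a point, then on a small connected neighborhood of that point the distribution solutions of $D_hf=0$ form a finite dimensional space. Indeed, they are smooth by ellipticity, and their $2m$-jets satisfy a linear ordinary differential equation along each curve.

**(G)** If $h$ is free on $M$, there is a differential operator $C$ such that $\mathcal E=CD_h$ has injective principal symbol and the same kernel as $D_h$. To get $\mathcal E$, take the local operators "derivative of order $2m+1$ minus lower order terms" from the lemma, multiply them by cutoffs, and list them together with $D_h$. For nearby $h$ and nearby CR structures, $C$ and $\mathcal E$ depend on these data in a smooth tame way.

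## 4. Moving the boundary

Suppose that $h_1,\dots,h_N\in A^\infty(\Omega)$ are free on $M$ and that $\Omega$ is $2N$-generic. The $h_i$ are then linearly independent, and we fix $\mu_j\in C_c^\infty(\Omega)$ with $\int\mu_jh_k\,dV=\delta_{jk}$. Let $\mathfrak u$ be the space of skew-Hermitian $N\times N$ matrices, and put
$$\mathcal T=\Big\{\delta\in C^\infty(M,\mathbb R):\int_M\delta\,\bar h_if\,dS=0\ \text{ for all } i \text{ and all } f\in A^\infty(\Omega)\Big\}.$$

Suppose that $g^0\in C^\infty(\overline B)^N$ satisfies $g^0_i=\bar h_i$ on $M$, and that $\int_\Omega g_i^0f\,dV=0$ for all $f\in A^\infty(\Omega)$. Given $g$ near $g^0$, we seek $r$ and $A\in\mathfrak u$ with
$$\int_{\Omega_r}g_if\,dV=\sum_jA_{ij}\int\mu_jf\,dV\qquad\text{for all }f\in A^\infty(\Omega_r).\tag{4.1}$$

The matrix $A$ is only a device. Suppose that for some $h_1',\dots,h_N'\in A^\infty(\Omega_r)$,
$$\Big(\int_{\Omega_r}g_ih_k'\,dV\Big)\text{ is Hermitian, and }G=\Big(\int\mu_jh_k'\,dV\Big)\text{ satisfies }\|G-I\|<1.\tag{4.2}$$
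Then $AG$ is Hermitian. Hence $\operatorname{Re}\operatorname{tr}(A^*AG)=0$, and so $A=0$.

**Proposition 4.1.**

(a) *For $g$ near $g^0$, (4.1) has a solution $(r,A)$ that depends smoothly on $g$ and vanishes at $g^0$.*

(b) *Given $\delta_1,\dots,\delta_d\in\mathcal T$, there are solutions of (4.1) with $g=g^0$ and*
$$r=\epsilon\sum s_j\delta_j+\epsilon^2v(\epsilon,s),\tag{4.3}$$
*where $v$ is smooth near the origin of $\mathbb R\times\mathbb R^d$.*

(c) *A real distribution that annihilates $\mathcal T$ has the form $\operatorname{Re}\sum\bar h_if_i$, where the $f_i$ are CR distributions.*

*Proof.* For a scalar function $g\in C^\infty(\overline B)$, solve the Dirichlet problem $\Delta v=g$ on $B$. The first derivatives of $v$ give an $(n,n-1)$-form $\alpha[g]$, linear and tame in $g$, with $d\alpha[g]=g\,dV$. Extend $\nu$ to a collar of $M$ along the normals, and let $\pi$ be the projection of the collar onto $M$.

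The unknowns are $x=(r,\beta,A)$, where $\beta=(\beta_i)$ is a list of $(n-2)$-forms on $M$. Put
$$\sigma_i=\alpha\Big[g_i-\sum_jA_{ij}\mu_j\Big]+\omega\wedge d\pi^*\beta_i,\qquad \mathcal A(g,x)=(\phi_r^*\sigma_i)_{i\le N}.$$
The map $\mathcal A$ is smooth and tame. If $\mathcal A=0$, then (4.1) follows from Stokes' theorem. By (B), there is $x_0=(0,\beta^0,0)$ with $\mathcal A(g^0,x_0)=0$.

*The linearization.* Near $M$ we have $d\sigma_i=g_i\,dV$. By Cartan's formula, the variation of $\phi_r^*\sigma_i$ caused by $\dot r=\delta$ is
$$\delta\,J_r\,(g_i\circ\phi_r)\,dS+d\big(\delta\,\phi_r^*\iota_\nu\sigma_i\big),$$
where $J_r>0$ and $J_0=1$.

Along $M_r$, write $\nu=\tau+\bar Z$, where $\tau$ is a complex vector tangent to $M_r$ and $\bar Z$ is a multiple of the $(0,1)$ part of $\nu$. Since $\sigma_i$ is divisible by $\omega$, so is $\iota_{\bar Z}\sigma_i$. The contribution of $\tau$ is $d(\delta\,\iota_\tau\mathcal A_i)$. Therefore
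$$D_x\mathcal A(\delta,\dot\beta,\dot A)=\Lambda(\delta,\dot\beta,\dot A)+d(\delta\,\iota_\tau\mathcal A),$$
where
$$\Lambda(\delta,\dot\beta,\dot A)=D^t(\dot\beta+\delta\gamma,\delta)+Y\dot A.$$
Here $D$ is the operator of §3 for the CR structure of $M_r$, with $J_r\,g_i\circ\phi_r$ in place of $\bar h_i$. The forms $\gamma_i$ are smooth tame functions of $(g,x)$, and $(Y\dot A)_i=-\sum_j\dot A_{ij}\phi_r^*\alpha[\mu_j]$.

*A right inverse for $\Lambda$.* At the base point, $D=D_h$. If $D_hf=0$, then $f_i\in A^\infty(\Omega)$ by (A). Genericity gives
$$\sum f_i(z)\overline{h_i(w)}+\sum h_i(z)\overline{f_i(w)}\equiv0.$$
It follows that $\ker D_h=\{A'h:A'\in\mathfrak u\}$.

Let $Y_0$ be the value of $Y$ at the base point. The pairing of $Y_0A$ with $A'h$ is $-\operatorname{Re}\sum A_{ij}A'_{ij}$, which is a nondegenerate form on $\mathfrak u$. Thus $Y_0$ is injective, and $Y_0^t$ is injective on $\ker D_h$.

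With $\mathcal E=CD$ as in (G), consider the map
$$(f,A)\longmapsto(\mathcal E^t\mathcal Ef+Y_0A,\ Y_0^tf).$$
It has index zero. It is injective at the base point: pairing the first component with $f$ shows that an element of the kernel has $\mathcal Ef=0$, whence $f=0$ and $A=0$. By (D), it has a smooth tame inverse near the base point.

Since $\mathcal E^t=D^tC^t$, we obtain smooth tame linear maps $v$ and $a$ with
$$E=D^tv(E)+Y_0\,a(E),\qquad a\circ Y_0=I .$$
The endomorphism $a\circ Y$ of $\mathfrak u$ is close to the identity. Set $\dot A=(aY)^{-1}a(E)$. Then $E-Y\dot A=D^tv(E-Y\dot A)$. This produces a smooth tame right inverse $V$ of $\Lambda$.

The remaining term in $D_x\mathcal A\circ V$ is bilinear in $\mathcal A$ and $E$. Hence (E) applies, and (a) follows.

For (b), use (B) to complete each $\delta_j$ to a vector $k_j=(\delta_j,\dot\beta_j,0)$ in the kernel of $\Lambda$ at the base point. By Taylor's formula,
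$$\epsilon^{-2}\mathcal A\Big(g^0,\ x_0+\epsilon\sum s_jk_j+\epsilon^2y\Big)$$
is smooth and tame across $\epsilon=0$. It vanishes when $s=0$ and $y=0$, and its derivative in $y$ is $D_x\mathcal A$. Apply (E) with parameters $(\epsilon,s)$ and unknown $y$.

For (c), work at the base point. If $\Lambda(\delta,\dot\beta,\dot A)=0$, then $\int_M\delta\bar h_if\,dS=\sum_j\dot A_{ij}\int\mu_jf\,dV$. Taking $f=h_k$ shows that $\dot A$ is Hermitian, hence zero. So $\delta\in\mathcal T$.

A distribution that annihilates $\mathcal T$, viewed as a functional of $(\delta,\dot\beta,\dot A)$, thus vanishes on $\ker\Lambda$. Since $\Lambda$ has a continuous right inverse, this functional equals $\langle f,\Lambda(\cdot)\rangle$ for an $N$-tuple $f$ of distributions. Varying $\dot\beta$ shows that $f$ is CR, and varying $\delta$ gives the stated form. ∎

## 5. How to free one more function

A *system* on $\Omega$ is a list of functions $h_1,\dots,h_N\in\mathcal O(U)$ and functionals $\lambda_1,\dots,\lambda_N$ such that
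$$\int_\Omega f\,\bar h_i\,dV=\lambda_i(f)\qquad\text{for all }f\in\mathcal O(U).\tag{5.1}$$
It is *regular* if $h$ is free on $M$ and $\Omega$ is $2N$-generic. A nearby domain *carries* the system if (5.1) holds on it with the same $h_i$ and $\lambda_i$. The empty system is regular; for it, $\mathcal T=C^\infty(M,\mathbb R)$ and every domain carries it.

Fix a regular system. Let $\psi_i\in C_c^\infty(\Omega)$ define $\lambda_i$, and take
$$g_i^0=\bar h_i-\psi_i\quad\text{near }\overline\Omega.\tag{5.2}$$
Condition (4.2) holds with $g=g^0$ and $h'=h$. Hence *the domains given by (4.3) carry the system.*

**Lemma 5.1.** *For $x\in M$, the image of $\mathcal T$ in the space of $k$-jets at $x$ has codimension bounded independently of $k$.*

*Proof.* By Proposition 4.1(c), a distribution supported at $x$ that annihilates $\mathcal T$ is $\operatorname{Re}\sum\bar h_if_i$, where $f$ is CR on $M$ and $D_hf=0$ off $x$. By (F) and (A), such $f$ form a finite dimensional space. ∎

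**Lemma 5.2.** *Let $X$ be a compact manifold. Suppose that sets $Z_r\subset X$ are given for small $r$, and that their graph over any smooth finite dimensional family of $r$'s is closed. Suppose that each $\xi_0\in Z_0$ has a neighborhood on which there is a vector valued function $\Theta(r,\xi)$ such that*

1. *$\Theta(r,\xi)=0$ whenever $\xi\in Z_r$;*
2. *$\Theta$ is smooth along smooth families, and its first variation at $r=0$ is a linear function $\dot\Theta(\xi)\delta$ of $\delta=\dot r$;*
3. *$\dot\Theta(\xi_0)$ has real rank greater than $\dim X$ on $\mathcal T$.*

*Then there are arbitrarily small $r$ such that $\Omega_r$ carries the system and $Z_r$ is empty.*

*Proof.* Keep only $\dim X+1$ suitable real components of each $\Theta$. By compactness, we can cover $Z_0$ by finitely many open sets $X_l$ and choose $\delta_1,\dots,\delta_d\in\mathcal T$ such that $\dot\Theta_l(\xi)$ maps the span of the $\delta_j$ onto $\mathbb R^{\dim X+1}$ for every $\xi\in\overline X_l$.

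Take the family (4.3), with $s$ in a small closed ball. For small $\epsilon\ne0$, the sets $Z_r$ lie in $\bigcup X_l$. Moreover, $\epsilon^{-1}\partial_s\Theta_l$ is uniformly close to $(\dot\Theta_l(\xi)\delta_j)_j$, and so it is surjective. The zero set of $\Theta_l$ in $(s,\xi)$ is therefore a manifold of dimension $d-1$. Its projection to the $s$-space has measure zero. ∎

**Proposition 5.3.** *Suppose that a regular system is given on $\Omega$, and that either*

(a) *$u\in\mathcal O(U)$ is a fixed function outside the span of the $h_i$, or*

(b) *$u$ denotes, on each domain, the representer of a fixed functional $\lambda$ outside the span of the $\lambda_i$.*

*There are domains arbitrarily close to $\Omega$ that carry the system, are $(2N+2)$-generic, and have $(h,u)$ free on their boundary.*

*Proof.* We shall perturb $\Omega$ finitely many times. Regularity and genericity are open conditions, so after each step we may rename the new domain $\Omega$.

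*Genericity.* Write $M$ as a graph near a point $x$. The first variation of the $k$-jet of the graphing function is the $k$-jet at $x$ of $\delta$ times a nonvanishing function. By Lemma 5.1 and (4.3), the jets of arbitrarily close domains carrying the system fill out a submanifold of $J^k$ whose codimension is bounded in $k$.

Now $\dim J^k$ grows like $k^{2n-1}$, while the set $\Sigma$ of Lemma 2.2 has dimension $O(k^n)$. Since $n\ge2$, for large $k$ some of these jets avoid $\Sigma$. So we may assume that $\Omega$ is $(2N+2)$-generic.

In both cases, let $X$ be the product of $M$ with the unit sphere of $\mathbb C^{N+1}$. To $(x,c)\in X$ we associate the point $\phi_r(x)$ and the function $v=c_0u+\sum c_ih_i$.

*Case (a).* Let $Z^j_r$ be the set of $(x,c)$ such that every word on $M_r$ annihilates every $\partial^\gamma v$ with $|\gamma|<j$ at $\phi_r(x)$. We want $Z^1_r$ to be empty.

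The sets $Z^j_0$ are compact and decrease with $j$. Their intersection is empty, because a nonzero holomorphic function on $U$ is not flat at any point. So $Z_0^j$ is empty for large $j$. It suffices to show that if $Z_0^{j+1}$ is empty, then a small perturbation makes $Z^j$ empty.

Let $(x,c)\in Z_0^j$. Choose coordinates with $\rho_{z_n}(x)\ne0$, and use the frame $L_l=\partial_{z_l}-(\rho_{z_l}/\rho_{z_n})\partial_{z_n}$. In the Taylor series of $\rho$ at $x$, freeze $\bar z=\bar x$. The resulting equation defines the formal Segre variety $Q=\{z_n=\zeta(z')\}$. For holomorphic $\Psi$, the numbers $L^\alpha\Psi(x)$ are the derivatives of the series $\Psi|_Q=\Psi(z',\zeta(z'))$.

Since $(x,c)\notin Z^{j+1}_0$, some $\Psi=\partial^\gamma v$ with $|\gamma|=j-1$ vanishes on $Q$ while $d\Psi$ does not. Differentiating $\Psi|_Q=0$ shows that $\Psi_{z_n}|_Q\ne0$.

Let $\Theta$ be the list of the values $L^\alpha\partial^\gamma v$ at $\phi_r(x)$, for $|\alpha|\le k$, computed on $M_r$. Its variation depends only on a finite jet of $\delta$ at $x$. Choose $\delta$ so that, near $x$, the defining function varies by $\operatorname{Re}\eta(z')$, where $\eta$ is a holomorphic polynomial vanishing at $x'$. Then $\dot\zeta=-\eta/(2\rho_{z_n}|_Q)$, and $\dot\Theta$ is the $k$-jet of
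$$-\eta\cdot\big(\Psi_{z_n}/2\rho_{z_n}\big)\big|_Q .$$
The rank of this function of $\eta$ tends to infinity with $k$. By Lemma 5.1, so does the rank of $\dot\Theta$ on $\mathcal T$. Lemma 5.2 now applies.

*Case (b).* We first show that $(h,u)$ is free at some point. If not, then since $h$ is free, there are unique smooth functions $b_i$ on $M$ such that $Wu=\sum b_i\,Wh_i$ for every word $W$. Apply a field $L$ of type $(1,0)$ and compare with the identity for the word $LW$. This gives $\sum(Lb_i)Wh_i=0$ for every $W$, and so $Lb_i=0$.

Thus $\bar b_i\in A^\infty(\Omega)$ by (A). Genericity, applied to $u-\sum b_ih_i=0$ on $M$, puts $u$ in the span of the $h_i$. This contradicts the hypothesis on $\lambda$. So $(h,u)$ is free on a nonempty open subset of $M$.

Next we compute the variation of $u$. For $\eta\in C^\infty(M)$, let $\mathsf R\eta$ be the element of the Bergman space with
$$\int_\Omega f\,\overline{\mathsf R\eta}\,dV=\int_Mf\bar\eta\,dS\qquad\text{for all } f\in A^\infty(\Omega).$$
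Extend $\bar\eta\,dS$ linearly to an $(n,n-1)$-form. Stokes' theorem and (B) then show that $\mathsf R$ exists and maps $C^\infty(M)$ continuously into $A^\infty(\Omega)$. It is onto, because $w=\mathsf R\eta$ when $\bar\eta\,dS=\alpha[\bar w]|_M$. Differentiating $\int_{\Omega_r}f\bar u_r\,dV=\lambda(f)$, as (C) allows, gives Hadamard's formula
$$\dot u=-\mathsf R(\delta u).$$

Let $Z_r$ be the set of $(x,c)$ such that every word annihilates $v$ at $\phi_r(x)$. Take $(x,c)\in Z_0$. Then $c_0\ne0$, since $h$ is free. Let $L$ be a nonvanishing local field of type $(1,0)$ on $M_r$ that depends smoothly on the $1$-jet of $r$, and put $\Theta=(L^jv(\phi_r(x)))_{0\le j\le k}$.

For $e\in\mathbb C^{k+1}$, define a distribution $F_e$ on $M$ by
$$\int_M\eta\,\overline{F_e}\,dS=c_0\sum_je_j\,L^j(\mathsf R\eta)(x).$$
It is CR, because $\mathsf R\eta=0$ when $\bar\eta\,dS=\omega\wedge d\beta$. The map $e\mapsto F_e$ is injective, because $\mathsf R$ is onto and the functionals $w\mapsto L^jw(x)$ are independent on polynomials. By Hadamard's formula, the distribution
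$$\delta\longmapsto\operatorname{Re}\sum e_j\dot\Theta_j\delta$$
equals $-\operatorname{Re}(\bar uF_e)$ plus a distribution supported at $x$.

Suppose that this distribution annihilates $\mathcal T$. By Proposition 4.1(c), there are CR distributions $f_i$ with
$$\operatorname{Re}\Big(\bar uF_e+\sum\bar h_if_i\Big)=0\quad\text{off }x.$$
Apply (F) to $(h,u)$ at a point other than $x$ where it is free, and then apply (A). We find that all such $F_e$ lie in a finite dimensional real space that does not depend on $k$. Hence the rank of $\dot\Theta$ on $\mathcal T$ is at least $2(k+1)$ minus a constant. Lemma 5.2 completes the proof. ∎

## 6. Proofs of the theorems

The next proposition is the inductive step.

**Proposition 6.1.** *Suppose that a regular system is given on $\Omega$. In each of the following cases, it can be enlarged by one pair $(h_{N+1},\lambda_{N+1})$ to a regular system on a domain arbitrarily close to $\Omega$.*

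(a) *The function $h_{N+1}=q\in\mathcal O(U)$ is prescribed outside the span of the $h_i$, and $\lambda_{N+1}$ is required to be a multipole at a given point $a\in\Omega$.*

(b) *The functional $\lambda_{N+1}=\lambda$ is prescribed outside the span of the $\lambda_i$, and $h_{N+1}$ is required to lie in $q_0+\mathcal P$, for a given $q_0\in\mathcal O(U)$ and a given dense subspace $\mathcal P$ of $\mathcal O(U)$.*

*Proof.* Let $u=q$ in case (a), and let $u$ be the representer of $\lambda$ in case (b). By Proposition 5.3, we may assume that $\Omega$ is $(2N+2)$-generic and that $(h,u)$ is free on $M$. We shall apply Proposition 4.1(a) to these $N+1$ functions. For $i\le N$, we take $g_i^t=g_i^0$ as in (5.2).

In case (a), take $\psi$ and $\psi_t$ from Lemma 2.1(b). Near $\overline\Omega$, put
$$g^0_{N+1}=\bar q-\psi,\qquad g^t_{N+1}=\bar q-\psi_t .$$
Let $\lambda_{N+1}$ be the multipole defined by $\psi_t$. By adding to it an $O(t^\infty)$ combination of fixed multipoles at $a$, we arrange that $\lambda_{N+1}(h_k)=\int_\Omega\bar qh_k\,dV$ for all $k\le N+1$.

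In case (b), extend $u$ to a function in $C_c^\infty(B)$, and let $\psi\in C_c^\infty(\Omega)$ define $\lambda$. Take $p_t\in q_0+\mathcal P$ and $u_t$ from Lemma 2.1(a). Put
$$g^0_{N+1}=\bar u-\psi,\qquad g^t_{N+1}=\bar u_t-\psi,\qquad h_{N+1}=p_t .$$
The functionals $\lambda_1,\dots,\lambda_{N+1}$ are independent on $\mathcal P$. By adding an $O(t^\infty)$ combination of fixed elements of $\mathcal P$, we arrange that $\lambda_i(p_t)=\lambda_i(u)$ for all $i\le N+1$.

In both cases $g^t-g^0=O(t^\infty)$. Also, the matrix $(\lambda_i(h_k))_{i,k\le N+1}$ is the Gram matrix of $(h_1,\dots,h_N,u)$ on $\Omega$, and so it is Hermitian.

The solution in Proposition 4.1(a) depends smoothly on $g$, so the corresponding $r$ is $O(t^\infty)$. For small $t$, therefore, $M_r$ lies in $\{|\rho|<t\}$. It follows that
$$\int_{\Omega_r}g_i^tf\,dV=\int_{\Omega_r}f\bar h_i\,dV-\lambda_i(f)\qquad(i\le N+1).$$
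Condition (4.2) holds with $h_k'=h_k$, since $G\to I$ as $t\to0$. Hence $A=0$, and (4.1) says that the enlarged list is a system on $\Omega_r$.

Finally, $h_{N+1}\circ\phi_r\to u$ in $C^\infty(M)$. Freeness and genericity are open conditions, so the enlarged system is regular for small $t$. ∎

*Proof of Theorem 1.3.* Enumerate a basis of $\mathcal P$, and enumerate the functionals $f\mapsto\partial^\alpha f(a)$. Start with the empty system, and go through the two lists alternately.

- If the next basis element is not in the span of the current $h_i$, adjoin it by Proposition 6.1(a).
- If the next functional is not in the span of the current $\lambda_i$, adjoin it by Proposition 6.1(b), with $q_0=0$.

Write the $k$th domain as $\Omega_{r_k}$ over the original boundary, and give $C^\infty(M,\mathbb R)$ a complete metric. At the $k$th step, choose a closed ball $\mathcal B_k\subset\mathcal B_{k-1}$ about $r_k$, of radius at most $2^{-k}$. Make it so small that every domain in it is admissible, contains $a$ and the supports of the current $\lambda_i$, and satisfies the two regularity conditions for the current system. Take $r_{k+1}$ in the interior of $\mathcal B_k$. The first ball may be as small as we please.

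The $r_k$ converge in $C^\infty$ to a point that lies in all the balls. Let $\Omega'$ be the corresponding domain. Each identity (5.1) holds from some step on, and so it holds on $\Omega'$.

All the $h_i$ lie in $\mathcal P$ and they span it. All the $\lambda_i$ are multipoles at $a$ and they span the multipoles at $a$. Hence the Bergman span of $\Omega'$ at $a$ is $\mathcal P$. For the last assertion, choose $\mathcal P$ to contain the polynomials. ∎

*Proof of Theorem 1.1.* Take $U$ to be Runge and $\mathcal P=\mathbb C[z]$. The first assertion is then Theorem 1.3.

For the second, add a third list to the construction. It consists of the pairs $(w,\alpha)$ with $w\ne a$ rational, each pair occurring infinitely often. When $(w,\alpha)$ comes up, do nothing if $w$ is outside the current domain or if the pair has already been treated. Otherwise adjoin the functional $f\mapsto\partial^\alpha f(w)$ by Proposition 6.1(b), with $q_0=1/(z_1-b)$. Here $b$ is a number not used before, and so large that $q_0\in\mathcal O(U)$.

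These steps do not interfere with the other two lists. A polynomial in the span of the $h_i$ is a combination of those $h_i$ that are polynomials, because the others have distinct poles. A multipole at $a$ in the span of the $\lambda_i$ is a combination of those $\lambda_i$ that are supported at $a$, because derivatives at distinct points are linearly independent.

So $\Omega'$ is perfect, as before. A rational point $w\ne a$ of $\Omega'$ lies in all but finitely many of the approximating domains. Thus every pair $(w,\alpha)$ is eventually treated, and $K^{(\alpha)}(\cdot,w)$ is rational. ∎

*Proof of Theorem 1.4.* By the choice of the balls $\mathcal B_k$, every finite system produced in the construction is regular on $\Omega'$. The given kernel functions lie in the span of the $h_i$ of one such system. Therefore they are the same on every nearby domain that carries it.

By Lemma 5.1, the space $\mathcal T$ is infinite dimensional. Take linearly independent $\delta_1,\dots,\delta_d\in\mathcal T$ in (4.3). For fixed small $\epsilon\ne0$ and $s$ near $0$, this is a $d$-parameter family of distinct domains that carry the system. ∎

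*Proof of Theorem 1.2.* Let $p,q$ be holomorphic polynomials. Since $q$ represents a multipole $\lambda$ at $a$, we have
$$\int_\Omega f\,p\bar q\,dV=\lambda(pf).$$
The right side is again a multipole in $f$, which proves (1). Its representer is $P(\bar pq)$. This lies in the Bergman span, and so it is a polynomial, which proves (2).

The Bergman span is dense in the Bergman space. Orthonormalizing the monomials therefore gives a basis $\{p_k\}$. Both $z_jp_k$ and $P(\bar z_jp_k)$ are polynomials, hence finite combinations of basis elements. This proves (3).

For (4), we follow Bell's argument for circular domains [4]. Let $F$ be the map and let $J$ be its Jacobian determinant. By the transformation formula for the kernel, $p\mapsto J\cdot(p\circ F)$ carries one Bergman span onto the other. Hence $JF_j^k$ is a polynomial for every $k\ge0$. By unique factorization, $F_j$ is a polynomial. The same reasoning applies to $F^{-1}$. ∎

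It remains to justify the remark in §1 about the plane. Suppose that $\Omega\subset\mathbb C$ is a smoothly bounded perfect quadrature domain with node $a$. By [11], the function $z$ extends meromorphically to the double, with its only pole at the reflection of $a$. Let $d$ be the order of that pole.

The differential $K(z,a)\,dz$ extends to the double with a pole of order two at the same point. If $K(z,a)$ is a polynomial of degree $e$, then that order is also $d(e+1)+1$. Hence $d=1$. The double is therefore a sphere with coordinate $z$, and $\Omega$ is a disc.
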